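\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\target}{\mathit{target}}
\newcommand{\flag}{\mathit{flag}}
\newcommand{\act}{\mathit{active}}

\begin{document}

\title{Efficient Multiparty Interactive Coding Against Oblivious Noise: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gelles, Kalai, and Ramnarayan proved that every protocol with a fixed speaking order, on any synchronous network with $m$ links, has an efficient constant-rate simulation that withstands an $\eps/m$ fraction of oblivious insertions, deletions and substitutions, provided that neighbors share randomness.

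We give a short, self-contained proof of this theorem, with the same bounds on communication, rounds and failure probability. Our scheme has no meeting-points mechanism. Each party keeps one pointer into the protocol and follows the pointer of its parent in a spanning tree, which it decodes by a shortest-path computation. The analysis consists of a two-term potential function and two union bounds. The same proof raises the tolerated noise from $\eps/m$ to $\eps/(n-1)$, where $n$ is the number of parties.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{nteractive} coding, introduced by Schulman~\cite{Sch92,Sch96}, protects a conversation against channel noise while increasing its length by only a constant factor. Rajagopalan and Schulman~\cite{RS94} carried the problem over to networks with random noise. Adversarial noise in networks was treated by Jain, Kalai, and Lewko~\cite{JKL15} for the star, and by Hoza and Schulman~\cite{HS16} for general graphs. Both works rely on tree codes, and their schemes were not computationally efficient.

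Gelles, Kalai, and Ramnarayan~\cite{GKR1} gave an efficient scheme for general graphs. In their model a party may stay silent, so the adversary can also create and remove messages. Their scheme runs the meeting-points mechanism of Haeupler~\cite{Hae14} on every link, and interleaves it with a network-wide wave of rewind requests. The analysis needs a potential with seven nested constants, a case study of the meeting-points transitions, and a coupling argument to control hash collisions on all the links.

\subsection{Our Contributions}

We prove the main theorem of~\cite{GKR1} by means of a different scheme, whose analysis needs none of this machinery.

\begin{theorem}[informal]\label{thm:informal}
Let $\Pi$ be a protocol with a fixed speaking order that sends $C$ bits over a connected network of $n$ parties, in which neighbors share random strings. Then $\Pi$ has an efficient simulation, with $O(C)$ bits and $O(C)$ rounds, that tolerates an $\eps/(n-1)$ fraction of oblivious insertions, deletions and substitutions, where $\eps>0$ is an absolute constant. It fails with probability at most $\exp(-C/(n-1))$.
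\end{theorem}

A connected network has $m\ge n-1$ links. Hence Theorem~\ref{thm:informal} contains Theorem~I.1 of~\cite{GKR1}, which has $m$ in place of $n-1$, and improves on it whenever $m$ is much larger than~$n$. The formal version, Theorem~\ref{thm:main}, gives our scheme all the guarantees that Theorem~IV.1 of~\cite{GKR1} gives theirs. The only fact we take for granted is that a random linear map sends a nonzero vector to a uniform one.

\subsection{Organization}

The rest of this section explains the ideas and their sources. Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:scheme} describes the scheme, and Section~\ref{sec:analysis} analyzes it.

\subsection{Coding Scheme: Key Ideas}

Cut $\Pi$ into $N$ chunks of $n-1$ transmissions, and fix a rooted spanning tree. Suppose first that all the parties see a common pointer to the last simulated chunk. Then coding is easy. The parties hash everything up to the pointer and report to the root. If the hashes agree, the pointer advances and a new chunk is simulated. Otherwise the pointer retreats by one. There is no need to search for the first wrong chunk, because the retreating pointer will reach it.

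The difficulty is that noise makes the parties disagree about the pointer itself. Sending it costs $\log N$ bits, while a tree link can afford only a constant number of bits per iteration. A short hash reveals that two pointers differ, but not which one is ahead.

However, a pointer has only $O(N)$ possible values, and it moves slowly. So we let each parent send a fresh short hash of its pointer in every iteration, and we let the child find the slowly moving sequence that best explains all the hashes received so far. This is a shortest-path problem of polynomial size. We show that, essentially, each channel error causes only a constant number of wrong answers. Each child then steps toward the decoded pointer of its parent. It may take two steps while the root takes one, so all the parties catch up with the root together, however deep the tree is.

Finally, the consistency check need not use every link. A link contributes one hash at each of its ends, and these cancel when the ends agree. It therefore suffices to add all the hashes up the tree. An iteration thus costs $O(n)$ bits rather than $O(m)$, which accounts for the improved resilience.

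\subsection{Related work}

The closest work is~\cite{GKR1}. From it we take the model, the division into chunks, and the idea of rewinding the network gradually. We also take the flag that is passed along a spanning tree, together with the argument that the flag limits the number of chunks simulated at once (Lemma~\ref{lem:comm}). The rewind-if-error paradigm is due to Schulman~\cite{Sch92}, and was developed for adversarial noise in~\cite{BK12,Hae14}. Potentials that reward the correct prefix and penalize the overshoot are standard there; see the survey~\cite{Gel17}. A single party that directs the simulation appears in~\cite{JKL15}.

Tracking a slowly moving point over a noisy channel is the problem that Ostrovsky, Rabani, and Schulman~\cite{ORS09} solved with \emph{trajectory codes}. Our labels are a random code of this kind for the line, and our decoder is Viterbi's algorithm~\cite{Vit67}. Charging a decoding error to an interval that is dense in noise is the usual argument for tree codes~\cite{Sch96}. We prove the statement we need from scratch.

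Sketches in which the two ends of an edge cancel are familiar from~\cite{AGM12}. Fischer and Parter~\cite{FP23} add sketches of sent and received messages along spanning trees in order to detect corruptions, in a model with larger messages.

Resilience $\Omega(1/n)$ was obtained in~\cite{JKL15} at constant rate when one party is adjacent to all the others, and in~\cite{HS16} on every graph at the price of a logarithmic factor in communication. These schemes tolerate non-oblivious noise, as does the sequel~\cite{GKR2} to~\cite{GKR1}; we do not treat such noise. Explicit tree codes of constant rate and distance were recently given by Dittmer and Ostrovsky~\cite{DO26} and, with efficient decoding, by Wang~\cite{Wan26}. We make no use of these constructions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Networks and protocols}
The model is that of~\cite{GKR1}. The network is a connected simple graph $G$ with $n\ge2$ parties and $m$ links, known to all. In every synchronous round, each direction of each link carries $0$, $1$, or the symbol $*$ for silence. The noiseless protocol $\Pi$ consists of $C$ one-bit transmissions. The round, sender and receiver of each transmission are fixed. Its value is a function of the sender's input and of the bits that the sender received in earlier rounds. Where this function is undefined we take it to be~$0$.

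A simulation is \emph{correct} if every party learns all the bits that it receives in the noiseless run of~$\Pi$, and hence its output. It is \emph{efficient} if it runs in time polynomial in $n$, $C$ and the running time of~$\Pi$.

\paragraph{Noise}
An \emph{oblivious adversary} chooses in advance, independently of the parties' randomness, a map from $\{0,1,*\}$ to itself for every round and every directed link. The map is applied to the symbol sent there. Each map other than the identity is an \emph{error}, and $\Err$ is the number of errors. This includes both the fixing and the additive adversaries of~\cite{GKR1}.

We write $\CC$ for the number of bits that the parties send in a run of the simulation, and the fraction of noise is $\Err/\CC$. For a given adversary $\Err$ is a fixed number, whereas $\CC$ is random.

\paragraph{Chunks}
Put $K=n-1$ and $N=\lceil C/K\rceil$. List the transmissions of $\Pi$ by round, breaking ties arbitrarily, and cut the list into chunks $1,\dots,N$ of $K$ transmissions each. The last chunk may be shorter. For every other integer $j$, including $j\le0$, chunk $j$ is empty.

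\paragraph{Hash functions}
Let $\tau=256$. A \emph{random hash} on a finite set encodes the elements as distinct binary vectors of a common length, and multiplies them by a uniformly random binary matrix with $\tau$ rows, modulo~$2$. For distinct elements $z,z'$, the string $h(z)\oplus h(z')$ is then uniform in $\{0,1\}^\tau$. Each hash below is independent of all the others, and is drawn from the string shared by the two ends of one link.

\section{Coding scheme for oblivious noise}\label{sec:scheme}

\subsection{Overview}

Fix a spanning tree of $G$ with root $\rho$. It has $K$ links. Each party $u$ keeps an integer \emph{pointer} $\ell_u$. The scheme runs for $2N$ iterations, each made of three phases.
\begin{enumerate}
\item[(i)] \textbf{Consistency check.} A checksum of the whole network is added up toward the root.
\item[(ii)] \textbf{Pointer passing.} The root moves its pointer by one. Going down the tree, each party decodes its parent's new pointer and moves toward it by at most two.
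\item[(iii)] \textbf{Simulation.} A party simulates a chunk if it has advanced by one and believes that all its ancestors have advanced to the same chunk.
\end{enumerate}
Pointers start at $0$, so they stay in $R=\{-4N,\dots,4N\}$.

\subsection{The coding scheme}

\paragraph{Stored and computed bits}
For every transmission of $\Pi$, its receiver keeps a \emph{stored bit}, which is initially $0$ and may be overwritten many times. The \emph{computed bit} of a transmission is the value that $\Pi$ prescribes when the sender treats its current stored bits as the bits it has received. A stored or computed bit is \emph{correct} if it has the value of that transmission in the noiseless run. The following is immediate.

\begin{observation}\label{obs:causal}
If the stored bits of all transmissions earlier in the list than a given one are correct, then the computed bit of the given one is correct.
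\end{observation}

\paragraph{Checksums}
A directed link $(u,v)$ of $G$ has two \emph{views}.
\begin{itemize}
\item $\Out_{uv}$, known to $u$, consists of $\ell_u$ and the computed bits of the transmissions from $u$ to $v$ in chunks $\le\ell_u$.
\item $\In_{uv}$, known to $v$, consists of $\ell_v$ and the stored bits of the transmissions from $u$ to $v$ in chunks $\le\ell_v$.
\end{itemize}
In each iteration the directed link has a new random hash $h_{uv}$, defined on pairs made of an element of $R$ and a string of at most $C$ bits. The checksum of party $u$ is
\begin{equation}\label{eq:checksum}
\sigma_u=\bigoplus_{v\text{ adjacent to }u}\bigl(h_{uv}(\Out_{uv})\oplus h_{vu}(\In_{vu})\bigr).
\end{equation}

\paragraph{Labels}
A \emph{slot} is a pair $(e,t)$ of a tree link and an iteration. Each slot has its own random hash $g_{e,t}$ on $R$, and gives every $x\in R$ the $(\tau+3)$-bit \emph{label}
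\[
\lambda_{e,t}(x)=\bigl(x\bmod 8,\ g_{e,t}(x)\bigr).
\]
A \emph{walk} is a sequence of integers $y_0=0,y_1,\dots,y_t$ with $|y_i-y_{i-1}|\le2$. Suppose that the child on link $e$ has received the strings $r_1,\dots,r_t$ as labels. The \emph{cost} of a walk is the number of $i\in\{1,\dots,t\}$ with $\lambda_{e,i}(y_i)\ne r_i$. The least cost $c_t(y)$ of a walk that ends at $y_t=y$ satisfies
\[
c_t(y)=\mathbf 1[\lambda_{e,t}(y)\ne r_t]+\min_{|y'-y|\le2}c_{t-1}(y'),
\]
where $c_0(0)=0$ and $c_0(y)=\infty$ for $y\ne0$. The child can therefore find a cheapest walk in polynomial time. Ties are broken by any fixed rule.

\begin{algorithm}[t]
\caption{The simulation of $\Pi$ at party $u$}\label{alg}
\begin{algorithmic}[1]
\small
\State Set $\ell_u$ and all stored bits to $0$.
\For{$t=1$ to $2N$}
  \Statex \quad\ \textit{Consistency check}
  \State Receive a $\tau$-bit string from each child.
  \State $s\gets$ the XOR of these strings and $\sigma_u$.
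  \State If $u\ne\rho$, send $s$ to the parent.
  \Statex \quad\ \textit{Pointer passing}
  \If{$u=\rho$}
    \State $\flag\gets1$.
    \State $\target\gets\ell_u+1$ if $s=0$, and $\ell_u-1$ otherwise.
  \Else
    \State Receive $(\flag,r_t)$ from the parent.
    \State $\target\gets y_t$, for a cheapest walk $y_0,\dots,y_t$.
  \EndIf
  \State $\act\gets1$ if $\flag=1$ and $\target=\ell_u+1$; else $0$.
  \State $\ell_u\gets$ the point of $[\ell_u-2,\ell_u+2]$ nearest to $\target$.
  \State Send $(\act,\lambda_{e,t}(\ell_u))$ on each link $e$ to a child.
  \Statex \quad\ \textit{Simulation}
  \State If $\act=1$, simulate chunk $\ell_u$.
\EndFor
\State Output the stored bits.
\end{algorithmic}
\end{algorithm}

\paragraph{The schedule}
The scheme is given in Algorithm~\ref{alg}. The first two phases serve the tree links one at a time, in a fixed order. The consistency check goes from the leaves up, with $\tau$ rounds per link. Pointer passing goes from the root down, with $\tau+4$ rounds per link.

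The simulation phase has $K$ rounds. In its $i$-th round, an active party $u$ looks at the $i$-th transmission of chunk $\ell_u$, if there is one. If $u$ is the sender, it sends the computed bit. If $u$ is the receiver, it overwrites the stored bit with the bit that arrives.

In all phases, a party ignores any symbol that it does not expect, and reads $0$ when an expected bit is missing. Insertions and deletions need no further treatment.

An iteration thus lasts $(2\tau+5)K=517K$ rounds, and exactly $516K$ bits are sent in its first two phases. The scheme is efficient, since it only evaluates $\Pi$, multiplies matrices of polynomial size by vectors, and fills in the tables $c_t$.

\section{Coding scheme for oblivious noise: Analysis}\label{sec:analysis}

\begin{theorem}\label{thm:main}
Let $0<\eps\le10^{-6}$. Let $\Pi$ be a protocol with a fixed speaking order and $C$ transmissions, on a connected network with $n\ge2$ parties, and let $K=n-1$. There is an efficient simulation of $\Pi$ that uses only randomness shared by neighbors, has a fixed number $O(C)$ of rounds, always has $\CC\ge C$, and satisfies the following. For all inputs and every oblivious adversary, with probability at least $1-\exp(-C/K)$, either
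\begin{itemize}
\item the simulation is correct and $\CC=O(C)$, or
\item $\Err>(\eps/K)\,\CC$.
\end{itemize}
All the hidden constants are absolute.
\end{theorem}

Since $K\le m$ and $\CC\ge C$, the second alternative implies both $\Err>(\eps/m)\CC$ and $\Err>(\eps/m)C$. So the noise may be measured against either protocol.

For the rest of the section we fix the inputs and the adversary, and only the hashes are random. Section~\ref{sec:potential} defines a potential and names the events that can harm it. Section~\ref{sec:iteration} studies a single iteration, deterministically. Section~\ref{sec:collisions} shows that the harmful events are rare, and Section~\ref{sec:complete} combines the bounds.

\subsection{The potential function}\label{sec:potential}

Between iterations, let $b=\max_u\ell_u$. Let $a$ be the largest integer $j\le\min_u\ell_u$ such that all the stored bits of chunks $\le j$ are correct. Every pointer lies in $[a,b]$. The potential is
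\[
\phi=3a-2b.
\]
It starts at $0$, and $\phi\le a$ always.

\begin{lemma}\label{lem:views}
We have $a=b$ if and only if $\Out_{uv}=\In_{uv}$ for every directed link $(u,v)$.
\end{lemma}
\begin{proof}
If $a=b$, all the pointers equal $a$ and the stored bits of chunks $\le a$ are correct. By Observation~\ref{obs:causal}, so are the computed bits of these chunks. Hence the views agree.

Conversely, suppose that the views agree. Since $G$ is connected, all the pointers equal $b$. If some stored bit in chunks $\le b$ is incorrect, take the earliest one. The corresponding computed bit is correct by Observation~\ref{obs:causal}, so the two views of that link differ, a contradiction. Hence $a=b$.
\end{proof}

Summing~\eqref{eq:checksum} over the parties gives
\begin{equation}\label{eq:sum}
\sigma:=\bigoplus_u\sigma_u=\bigoplus_{(u,v)}\bigl(h_{uv}(\Out_{uv})\oplus h_{uv}(\In_{uv})\bigr),
\end{equation}
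where the last sum is over directed links. By Lemma~\ref{lem:views}, $\sigma=0$ whenever $a=b$. We use the following terms.
\begin{itemize}
\item An iteration is a \emph{false pass} if it starts with $a<b$ and yet $\sigma=0$. Let $A$ be the number of false passes.
\item A slot $(e,t)$ is \emph{noisy} if there is an error on $e$ during iteration $t$. The noisy slots are fixed in advance, and there are at most $\Err$ of them.
\item A slot $(e,t)$ is \emph{misdecoded} if the child's $\target$ in iteration $t$ differs from the parent's new pointer. Let $M$ be the number of misdecoded slots.
\end{itemize}
An iteration is \emph{clean} if it has no error on any link, has no misdecoded slot, and is not a false pass. At most $\Err+M+A$ iterations are not clean.

\subsection{Bounding the potential and communication per iteration}\label{sec:iteration}

\begin{lemma}\label{lem:potential}
Any iteration decreases $\phi$ by at most $10$. A clean iteration increases $\phi$ by at least $1$.
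\end{lemma}
\begin{proof}
Let $a,b$ be the values before the iteration, and $a',b'$ the values after it. A party can overwrite bits only in the chunk that follows its old pointer, so chunks $\le a$ remain correct. Pointers move by at most $2$. Hence $a'\ge a-2$ and $b'\le b+2$, which proves the first claim.

Now let the iteration be clean. The root obtains $s=\sigma$, which is $0$ exactly when $a=b$. The target of every other party is its parent's new pointer.

\emph{Case 1: $a=b$.} By induction down the tree, every party is active and moves from $a$ to $a+1$. All the parties then simulate chunk $a+1$ without noise. Applying Observation~\ref{obs:causal} to its transmissions in order shows that its stored bits become correct. So $a'=b'=a+1$, and $\phi$ increases by~$1$.

\emph{Case 2: $a<b$.} The root moves from some $\ell\in[a,b]$ to $\ell-1$. We claim that all the new pointers lie in
\[
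J=\bigl[\min(\ell-1,\,a),\ \max(\ell-1,\,b-2)\bigr].
\]
This holds for the root. Consider a party whose parent's new pointer $p$ is in $J$. The party starts in $[a,b]$ and moves toward $p$, stopping at $p$ or after two steps. It therefore ends at or above $\min(p,a)$, and at or below $\max(p,b-2)$. The claim follows by induction down the tree.

If $\ell>a$, the claim gives $a'\ge a$ and $b'\le b-1$, so $\phi$ increases by at least~$2$. If $\ell=a$, then $\ell-1\le b-2$. The claim now gives $a'\ge a-1$ and $b'\le b-2$, so $\phi$ increases by at least $-3+4=1$.
\end{proof}

\begin{lemma}\label{lem:comm}
Every run has $\CC\le K(1034N+\Err+M)$.
\end{lemma}
\begin{proof}
Consider an iteration in which $k$ slots are noisy or misdecoded, and remove these $k$ links from the tree. If the child on a remaining link is active, then so is the parent, since the flag arrived intact. Moreover, the child has moved to its target, which is the parent's new pointer. Climbing the tree, we see that every active party has the same new pointer as the top party of its component.

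There are $k+1$ components, so at most $k+1$ different chunks are being simulated. Each transmission of these chunks has a single sender, so the simulation phase costs at most $(k+1)K$ bits. The whole iteration costs at most $(517+k)K$ bits. Now sum over the $2N$ iterations.
\end{proof}

\subsection{Bounding false passes and misdecodings}\label{sec:collisions}

The adversary is fixed, so the run up to any moment is determined by the hashes used before that moment. In particular, each hash is independent of the whole run before its first use.

\begin{lemma}\label{lem:pass}
$\Pr[A>N/40]\le16^{-N}$.
\end{lemma}
\begin{proof}
Condition on the hashes of the iterations before a given one. If this iteration starts with $a<b$, then by Lemma~\ref{lem:views} some term of~\eqref{eq:sum} is uniform and independent of the other terms. So the iteration is a false pass with probability at most $2^{-\tau}$. It follows that any $j=\lfloor N/40\rfloor+1$ given iterations are all false passes with probability at most $2^{-\tau j}\le2^{-6N}$. There are at most $2^{2N}$ sets of iterations.
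\end{proof}

The next lemma must count misdecodings on all the $K$ tree links together, with no loss of a factor~$K$. This is the purpose of the residue in the label: it ties every misdecoding to a real error on the same link.

\begin{lemma}\label{lem:track}
$\Pr[M>4\,\Err+N/40]\le4^{-N}$.
\end{lemma}
\begin{proof}
For a slot $(e,i)$, let $x_{e,i}$ be the parent's new pointer in iteration $i$. Say that the slot \emph{collides at offset} $d\ne0$ if $x_{e,i}+d\in R$ and $\lambda_{e,i}(x_{e,i}+d)=\lambda_{e,i}(x_{e,i})$. An \emph{interval} is a set of slots on one link in consecutive iterations.

\emph{Step 1: one misdecoding.} Let $(e,t)$ be misdecoded. Write $x_i=x_{e,i}$ and $x_0=0$, so that $x$ is a walk. Let $y$ be the cheapest walk chosen by the child in iteration $t$. Then $y_t\ne x_t$. Let $q<t$ be the last index with $y_q=x_q$, and consider the interval
\[
I=\{(e,q+1),\dots,(e,t)\}.
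\]
Give the slot $(e,i)\in I$ the offset $d_i=y_i-x_i$. These offsets are nonzero. Starting from $d_q=0$, they change by at most $4$ at each step.

Let $\nu$ be the number of noisy slots in $I$. The labels of $x$ differ from the received ones in at most $\nu$ slots of $I$. The same holds for $y$, for otherwise the walk that follows $y$ up to time $q$ and $x$ afterwards would be cheaper than $y$. Hence \emph{all but at most $2\nu$ slots of $I$ collide at their offsets}.

The first slot of $I$ does not collide at its offset: we have $0<|d_{q+1}|\le4$, so the residues modulo $8$ differ. Therefore $\nu\ge1$, that is, \emph{$I$ contains a noisy slot}.

\emph{Step 2: all the misdecodings.} A \emph{witness} of size $L$ consists of
\begin{enumerate}
\item[(a)] disjoint intervals with $L$ slots in total, each interval containing a noisy slot;
\item[(b)] a nonzero offset for each of these slots, such that along each interval the offsets, starting from $0$, change by at most $4$ at each step;
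\item[(c)] a subset of at least $L/2$ of these slots, called \emph{marked}.
\end{enumerate}
The set of witnesses depends only on the adversary. A witness \emph{holds} in a run if every marked slot collides at its offset.

Suppose that $M>4\,\Err+N/40$. On each link, take the interval of the last misdecoded slot, then the interval of the last misdecoded slot that precedes this interval, and so on. The resulting intervals are disjoint and cover all the misdecoded slots, so their total size is some $L\ge M$. By Step~1, at least $L-2\,\Err\ge L/2$ of their slots collide at their offsets. Thus some witness of size $L>4\,\Err+N/40$ holds.

\emph{Step 3: the union bound.} Fix such an $L$. To describe part (a) of a witness, write two numbers for each noisy slot. If it is the first noisy slot of an interval, write how many slots of the interval come before it, and how many come from it onward. Otherwise write two zeros. This gives a list of fixed length, at most $2\,\Err$, of nonnegative integers with sum $L$, and the list determines the intervals. There are at most $2^{L+2\Err}\le4^L$ such lists. There are at most $9^L$ choices for (b), and at most $2^L$ for (c). So there are at most $72^L<2^{7L}$ witnesses of size~$L$.

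Fix a witness, and go through its marked slots in the order in which pointer passing serves them. The value $x_{e,i}$ and the outcomes of the earlier slots are determined before $g_{e,i}$ is first used, and the offset is fixed and nonzero. So each marked slot collides with conditional probability at most $2^{-\tau}$. The witness therefore holds with probability at most $2^{-\tau L/2}=2^{-128L}$. Altogether, the probability in the lemma is at most
\[
\sum_{L>N/40}2^{-121L}\le2\cdot2^{-3N}\le4^{-N}.\qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}\label{sec:complete}

If $C<K$, the parties simply carry out the $C$ transmissions, one per round, reading missing bits as $0$. Then $\CC=C$, and $\Err\le(\eps/K)\CC<1$ means that there is no error.

Assume now that $C\ge K$, so that $C\le KN\le2C$, and run Algorithm~\ref{alg}. It takes $1034KN\le2068C$ rounds, and its first two phases alone send $1032KN\ge C$ bits. By Lemmas~\ref{lem:pass} and~\ref{lem:track}, we have
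\[
A\le N/40\qquad\text{and}\qquad M\le4\,\Err+N/40,
\]
except with probability at most $16^{-N}+4^{-N}\le(5/16)^N\le\exp(-C/K)$. Consider a run in which both bounds hold and $\Err\le(\eps/K)\CC$. We show that the first alternative of the theorem holds.

By Lemma~\ref{lem:comm}, $\CC\le K(1035N+5\,\Err)$. Hence
\[
\Err\le\eps\,(1035N+5\,\Err),
\]
and $\eps\le10^{-6}$ gives $\Err\le N/200$. In turn, $\CC\le1036KN\le2072C$.

The number $F$ of iterations that are not clean satisfies
\[
F\le\Err+M+A\le5\,\Err+N/20\le3N/40.
\]
By Lemma~\ref{lem:potential}, at the end of the run
\[
a\ge\phi\ge(2N-F)-10F\ge2N-33N/40>N.
\]
So the stored bits of all the $N$ chunks are correct, and so is the simulation.\hfill$\square$

\end{document}
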